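# The complete Navier–Stokes energy equation of a moderately dense granular fluid. Second-order cooling rate from Grad's moment method

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Navier–Stokes equations of a granular fluid require the cooling rate to second order in the spatial gradients. At finite density this order is usually dropped, on the assumption that it is as small as in a dilute gas. Here all eight second-order coefficients are obtained in closed form from the revised Enskog equation for inelastic hard disks or spheres, by Grad's fourteen-moment method. The calculation holds in any dimension and involves no expansion in the inelasticity, the density or the fourth cumulant. To leading order in the inelasticity, the two coefficients that involve only density gradients are also found without any moment closure. The usual assumption turns out to be false: the $\nabla^2n$ term of the cooling rate is of the same order as the one generated by the heat flux. For nearly elastic spheres it cancels 35% of that term at solid fraction 0.2 and 85% at 0.3, and it reverses the sign of the sum before 0.4.

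## I. Introduction

Rapid granular flows are described by Navier–Stokes (NS) equations whose energy balance contains a sink, the cooling rate $\zeta$. For smooth hard spheres with a constant coefficient of restitution $\alpha$, the transport coefficients at moderate densities were derived from the Enskog equation by the Chapman–Enskog method [1,2]. Garzó [3] recovered them with Grad's fourteen-moment method and obtained $\zeta$ to first order in the gradients. He left the second order as an open problem.

That order is needed for consistency. The fluxes enter the balance equations through their divergences, so the NS equations are of second order in the gradients. The cooling rate enters undifferentiated and must itself be known to second order.

For dilute gases this has been done. Brey *et al.* [4] computed the two linear terms, Sela and Goldhirsch [5] all terms for nearly elastic spheres, and Brilliantov and Pöschel [6] all terms for viscoelastic particles. For dense gases, formal Green–Kubo expressions exist for the two linear coefficients [7], but they were left out of the subsequent Enskog evaluation [8]. Theories of uniform shear flow give the dissipation at nonlinear order in the shear rate [9–11], but say nothing about gradients of density or temperature. Stability analyses [12] and recent dense-gas theories [13,14] still truncate $\zeta$ at first order. The justification offered is that the remaining terms are small in a dilute gas [3,12].

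The aim of this paper is to supply the missing terms and to test that justification. The constitutive equations of NS order are

$$
P_{ij}=p\delta_{ij}-2\eta S_{ij}-\gamma\delta_{ij}\nabla\cdot\mathbf U,\qquad \mathbf q=-\kappa\nabla T-\mu\nabla n, \tag{1}
$$

$$
\zeta=\zeta_0+\zeta_U\nabla\cdot\mathbf U+\frac{\epsilon\,\omega}{d}\sum_{i=1}^{8}Z_iX_i,\qquad \epsilon=1-\alpha^2. \tag{2}
$$

Here $S_{ij}$ is the symmetric traceless part of $\partial_iU_j$, and $A_{ij}$ will denote its antisymmetric part. With the collision frequency $\omega$ and the mean free path $\ell$ defined below, the second-order scalars are

$$
\begin{gathered}
X_1=\ell^2\nabla^2\ln T,\quad X_2=\ell^2\nabla^2\ln n,\quad X_3=\ell^2|\nabla\ln T|^2,\quad X_4=\ell^2\nabla\ln T\cdot\nabla\ln n,\\
X_5=\ell^2|\nabla\ln n|^2,\quad X_6=\frac{S_{ij}S_{ij}}{\omega^2},\quad X_7=\frac{(\nabla\cdot\mathbf U)^2}{\omega^2},\quad X_8=\frac{A_{ij}A_{ij}}{\omega^2}.
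\end{gathered} \tag{3}
$$

The general form given in Ref. [3] has seven terms, to which $X_7$ must be added. The main result, Eqs. (18)–(21), gives all the $Z_i$ as functions of $\alpha$, the solid fraction $\phi$ and the dimension $d$.

Section II recalls the Enskog theory and Sec. III sets up the moment method. The coefficients are displayed in Sec. IV and derived in Appendices A–C. Section V compares them with earlier work and measures their effect, and Sec. VI concludes.

## II. Enskog kinetic theory and balance equations

Consider spheres of mass $m$ and diameter $\sigma$ in $d\ge2$ dimensions. Their distribution obeys $\partial_tf+\mathbf v\cdot\nabla f=J_E$, where for any function $\psi$ [1]

$$
J[\psi]\equiv\int d\mathbf v\,\psi J_E=\sigma^{d-1}\!\int d\mathbf k\,d\mathbf v_1d\mathbf v_2\,\Theta(w)\,w\,[\psi(\mathbf v_1-bw\mathbf k)-\psi(\mathbf v_1)]\,f^{(2)}. \tag{4}
$$

Here $\mathbf k$ is a unit vector, $w=\mathbf k\cdot(\mathbf v_1-\mathbf v_2)$, $b=(1+\alpha)/2$, and

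$$
f^{(2)}=\chi(\mathbf r,\mathbf r+\sigma\mathbf k|n)\,f(\mathbf r,\mathbf v_1)\,f(\mathbf r+\sigma\mathbf k,\mathbf v_2).
$$

In the revised theory [15], $\chi(\cdot,\cdot|n)$ is the contact pair correlation of an equilibrium fluid with density profile $n$. Its value in a uniform fluid is written $\chi$. The balance equations are

$$
D_tn=-n\nabla\cdot\mathbf U,\quad mnD_tU_i=-\partial_jP_{ij},\quad \frac d2nD_tT=-\nabla\cdot\mathbf q-P_{ij}\partial_iU_j-\frac d2nT\zeta, \tag{5}
$$

with $D_t=\partial_t+\mathbf U\cdot\nabla$ and

$$
\zeta=\frac{\epsilon m\sigma^{d-1}}{4dnT}\int d\mathbf k\,d\mathbf v_1d\mathbf v_2\,\Theta(w)\,w^3f^{(2)}. \tag{6}
$$

Let $\theta=T/m$, let $\Omega_d$ be the total solid angle, and let a dot denote $\phi\,\partial/\partial\phi$. We use

$$
\begin{gathered}
\omega=\Omega_dn\sigma^{d-1}\chi\sqrt{\theta/\pi},\quad \ell=\sqrt\theta/\omega,\quad Y=2^d\phi\chi,\quad y=\sigma/\ell=dY/\sqrt\pi,\\
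h=1+\dot\chi/\chi,\quad g=\tfrac12(1+h),\quad p^*=\frac{p}{nT}=1+\tfrac12bY,\quad p_n=p^*+\dot p^*.
\end{gathered} \tag{7}
$$

The relative density of collision partners is

$$
G=\frac{\chi(\mathbf r,\mathbf r+\sigma\mathbf k|n)\,n(\mathbf r+\sigma\mathbf k)}{\chi\,n(\mathbf r)}.
$$

Its first-order part is $G_1=g\sigma\mathbf k\cdot\nabla\ln n$ [1]. At second order only its average over $\mathbf k$, denoted by an overbar, is needed:

$$
\overline G=1+\frac{y^2}{2d}(g_1X_2+g_2X_5). \tag{8}
$$

The functions $g_1(\phi)$ and $g_2(\phi)$ are equilibrium properties, like $\chi$. They are determined in Appendix C.

## III. Grad's moment method

As in Refs. [3,16], $f$ is replaced by the local Maxwellian $f_M$ times a polynomial in $\mathbf V=\mathbf v-\mathbf U$:

$$
f=f_M\left[1+\frac{\Pi_{ij}V_iV_j}{2\theta^2}+\frac{\mathbf Q\cdot\mathbf V}{\theta^3}\big(V^2-(d+2)\theta\big)+\frac{aH}{8\theta^2}\right],\quad H=V^4-2(d+2)\theta V^2+d(d+2)\theta^2. \tag{9}
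$$

The traceless kinetic stress is $mn\Pi_{ij}$, the kinetic heat flux is $(d+2)mn\mathbf Q$, and $2a$ is the fourth cumulant $c$ of Ref. [3]. Appendix B shows that

$$
\begin{aligned}
d(d+2)\theta^2D_ta&+4[2-(d+2)a]\,\theta\Big[\frac{d+2}{n}\nabla\cdot(n\mathbf Q)+\Pi_{ij}S_{ij}\Big]\\
&+4(d+2)\,\mathbf Q\cdot\big[(d+4)\nabla\theta+2D_t\mathbf U\big]=\frac{J[H]-2(d+2)a\theta J[V^2]}{n}.
\end{aligned} \tag{10}
$$

We seek the normal solution, which depends on time only through $n$, $\mathbf U$ and $T$:

$$
\Pi_{ij}=-2\hat\eta\frac\theta\omega S_{ij},\quad \mathbf Q=-\frac{\theta^2}{\omega}(\hat\kappa\nabla\ln T+\hat\mu\nabla\ln n),\quad a=a_0+a_U\frac{\nabla\cdot\mathbf U}{\omega}+\sum_ie_iX_i. \tag{11}
$$

By isotropy, the second-order parts of $\Pi_{ij}$ and $\mathbf Q$ do not affect $\zeta$ at this order. The closure (9) is the only approximation made in solving the gradient expansion.

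Projection on the polynomials in (9) commutes with that expansion. The results are therefore also those of the Chapman–Enskog method in the first Sonine approximation, now through second order.

## IV. Cooling rate

### A. Collision coefficients

All collision integrals reduce to the polynomials in $a$ listed in Table I (Appendix A). The shorthand $[c_1,c_2,c_3,c_4]$ means $c_1b+c_2b^2+c_3b^3+c_4b^4$.

**Table I.** The sets $B^\zeta$, $B^c$ and $B^H$ belong to the cooling rate, the collisional transfer of energy and $J[H]$, respectively.

| | $B^\zeta$ | $B^c$ | $B^H$ |
|---|---|---|---|
| $B_0$ | $(1+\frac{3a}{32})^2$ | $0$ | $I_0+\frac a8I_4$ |
| $B_1$ | $\frac34B_0^\zeta$ | $\frac12+\frac{7a}{32}-\frac{15a^2}{2048}$ | $\frac12I_2+\frac a{16}(4I_4+I_6)$ |
| $B_2$ | $\frac3{16}+\frac{33a}{256}-\frac{117a^2}{16384}$ | $\frac12B_1^c$ | $\frac14I_4+\frac a{32}(8I_4+8I_6+I_8)$ |
| $B_3$ | $\frac32B_3^c$ | $1-\frac a{16}-\frac{15a^2}{1024}$ | $I_2+\frac a8I_6$ |
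| $B_4/\sqrt\pi$ | $\frac34$ | $\frac34$ | $[0,0,-48,60]$ |
| $B_5/\sqrt\pi$ | $0$ | $-\frac32$ | $[-16d-80,\,12d+204,\,-144,\,0]$ |
| $B_6/\sqrt\pi$ | $0$ | $0$ | $[-4d-8,\,6d+48,\,-72,\,0]$ |
| $B_7$ | $-\frac38$ | $0$ | $[-4d-\frac72,\,12d+\frac{111}2,\,-120,\,60]$ |
| $B_8/\sqrt\pi$ | $\frac32$ | $\frac12$ | $[-16,96,-192,120]$ |
| $B_9$ | $\frac38$ | $0$ | $[-\frac72,\frac{111}2,-120,60]$ |
| $B_U/\sqrt\pi$ | $\frac34$ | $\frac14$ | $[0,18,-48,30]+a[-4d-8,\,3d+24,\,-24,\,15]$ |

The auxiliary polynomials are

$$
\begin{aligned}
I_0&=[-4,36,-64,32]+a[-10d-\tfrac{235}8,\ 6d+\tfrac{519}8,\ -54,\ 15],\\
I_2&=[2,18,-96,80]+a[-3d-\tfrac{57}{16},\ 3d+\tfrac{267}{16},\ -21,\ \tfrac{15}2],\\
I_4&=[-3,-9,-48,120]+a[\tfrac d2-\tfrac1{32},\ -\tfrac{3d}2-\tfrac{87}{32},\ \tfrac{15}2,\ -\tfrac{15}4],\\
I_6&=[\tfrac{15}2,\tfrac{27}2,24,60]+a[\tfrac{3d}4-\tfrac{39}{64},\ \tfrac{9d}4-\tfrac{63}{64},\ -\tfrac{27}4,\ \tfrac{45}8],\\
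I_8&=[-\tfrac{105}4,-\tfrac{135}4,-36,-30]+a[-\tfrac{45d}8+\tfrac{765}{128},\ -\tfrac{45d}8+\tfrac{855}{128},\ \tfrac{45}8,\ -\tfrac{225}{16}].
\end{aligned} \tag{12}
$$

The right side of Eq. (10) corresponds to the combination

$$
B^M=B^H+2(d+2)\,a\,(\epsilon B^\zeta-4bB^c). \tag{13}
$$

Below, a prime means $d/da$, and each $B$ is evaluated at $a=a_0$ after differentiation.

### B. Zeroth and first orders

The cumulant $a_0$ solves $B_0^M(a_0)=0$. With $\delta=1-\alpha$,

$$
\begin{aligned}
\frac{B_0^M}{1+\alpha}={}&\delta(1-2\alpha^2)-\Big[2(d-1)+\frac\delta{16}(41-8d+30\alpha^2)\Big]a\\
&-\Big[\frac{d-1}{16}-\frac\delta{1024}(432d+705+30\alpha^2)\Big]a^2+\frac9{512}(d+2)\delta\,a^3.
\end{aligned} \tag{14}
$$

In units of $\omega$, the zeroth-order cooling rate and the relaxation rate of $a$ are

$$
z=\frac{\zeta_0}{\omega}=\frac\epsilon d\Big(1+\frac{3a_0}{32}\Big)^2,\qquad \Lambda=-\frac{(B_0^M)'}{d(d+2)}. \tag{15}
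$$

The first-order scalar coefficients are

$$
a_U=-\frac{yB_U^M}{d^2(d+2)(\Lambda+z/2)},\qquad \zeta_U=\frac\epsilon d\Big[-\frac34Y+\frac3{16}\Big(1+\frac{3a_0}{32}\Big)a_U\Big]. \tag{16}
$$

The kinetic transport coefficients are taken from Ref. [3]. In the present units they are

$$
\begin{aligned}
\hat\eta&=\frac{1}{\nu_\eta-z/2}\Big[1+\frac{(1+\alpha)(3\alpha-1)Y}{4(d+2)}\Big],\\
\hat\kappa&=\frac{1}{2(\nu_\kappa-2z)}\Big\{1+2a_0+\frac{3(1+\alpha)^2Y}{8(d+2)}\big[2\alpha-1+(1+\alpha)a_0\big]\Big\},\\
\hat\mu&=\frac{1}{\nu_\kappa-3z/2}\Big\{zh\hat\kappa+\frac{a_0}2+\frac{(1+\alpha)gY}{8(d+2)}\Big[-3\alpha\delta+\frac{a_0}2(10+2d-3\alpha\delta)\Big]\Big\},\\
\nu_\eta&=\frac{(1+\alpha)(2d+3\delta)}{d(d+2)}\Big(1-\frac{a_0}{32}\Big),\\
\nu_\kappa&=\frac{1+\alpha}{d(d+2)}\Big[2(d-1)+\frac34(d+8)\delta+\frac{4+5d-3(4-d)\alpha}{128}a_0\Big].
\end{aligned} \tag{17}
$$

No power of $a_0$ is missing from (17) once $a_0$ and $z$ are taken from (14) and (15). The rates $\nu_\eta$ and $\nu_\kappa$ are exactly linear in $a_0$. The driving terms are averages of polynomials of degree at most four, so they are at most linear as well.

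### C. Second order

Let $\lambda_4=\frac32\hat\mu+\dot{\hat\kappa}-h\hat\kappa$ and $\lambda_5=\dot{\hat\mu}-h\hat\mu$. For any set $B$ define

$$
\begin{aligned}
C_1&=\tfrac12y^2B_1+yB_4\hat\kappa,\\
C_2&=\tfrac12y^2g_1B_0+yB_4\hat\mu,\\
C_3&=\tfrac12y^2(B_1+B_2)+y(\tfrac32B_4-B_6)\hat\kappa-B_7\hat\kappa^2,\\
C_4&=y^2gB_1+y(B_4\lambda_4-gB_5\hat\kappa-B_6\hat\mu)-2B_7\hat\kappa\hat\mu,\\
C_5&=\tfrac12y^2g_2B_0+y(B_4\lambda_5-gB_5\hat\mu)-B_7\hat\mu^2,\\
C_6&=\frac{y^2B_3+2yB_8\hat\eta+4B_9\hat\eta^2}{d+2},\\
C_7&=\frac{y^2}{2d}B_3-ya_UB_U'+\frac d2a_U^2B_0'',\qquad C_8=0.
\end{aligned} \tag{18}
$$

The sources of the second-order cumulant are

$$
\Sigma_i=\frac{C_i^M}{d^2(d+2)}+\frac4dL_i+a_UE_i, \tag{19}
$$

with $L_i$ and $E_i$ given in Table II.

**Table II.** Here $\beta=2-(d+2)a_0$, $u_T=d+4-2p^*$ and $u_n=\beta-2p_n$.

| $i$ | $L_i$ | $E_i$ |
|---|---|---|
| 1 | $\beta\hat\kappa$ | $p^*$ |
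| 2 | $\beta\hat\mu$ | $p_n$ |
| 3 | $(\frac32\beta+u_T)\hat\kappa$ | $p^*$ |
| 4 | $\beta\lambda_4+u_n\hat\kappa+u_T\hat\mu$ | $p_n+\dot p^*$ |
| 5 | $\beta\lambda_5+u_n\hat\mu$ | $\dot p_n$ |
| 6 | $2\beta\hat\eta/(d+2)$ | $1$ |
| 7 | $0$ | $-(p^*-1)/d-\zeta_U/2$ |
| 8 | $0$ | $-1$ |

The solution of Eq. (10) is

$$
\begin{gathered}
e_1=\frac{\Sigma_1}{\Lambda-z/2},\quad e_2=\frac{\Sigma_2+zhe_1}{\Lambda},\quad e_3=\frac{\Sigma_3+ze_1/4}{\Lambda-z},\quad e_4=\frac{\Sigma_4+zh(e_1+2e_3)}{\Lambda-z/2},\\
e_5=\frac{\Sigma_5+z[(h^2+\dot h)e_1+he_4]}{\Lambda},\qquad e_i=\frac{\Sigma_i}{\Lambda+z}\quad(i=6,7,8).
\end{gathered} \tag{20}
$$

The second-order coefficients of the cooling rate are then

$$
\boxed{\,Z_i=\frac{C_i^\zeta}{d}+\frac3{16}\Big(1+\frac{3a_0}{32}\Big)e_i\,},\qquad i=1,\dots,8. \tag{21}
$$

Appendix B proves that for $d\ge2$ and $\frac12\le\alpha\le1$, Eq. (14) has exactly one root with $|a_0|\le\frac16$, and that every denominator above is positive. The formulas extend to smaller $\alpha$ as long as the denominators stay positive.

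Since $Z_8\propto a_U$, the cooling rate of a dense inelastic fluid depends on the vorticity. The effect disappears in the dilute limit and is of order $\epsilon^2$ for weak dissipation.

### D. Nearly elastic particles and dilute gas

Setting $\alpha=1$ in the $Z_i$ gives $\zeta$ to first order in $\epsilon$. In this limit $a_0=a_U=\hat\mu=z=0$ and $\Lambda=4(d-1)/[d(d+2)]$. Define

$$
\mathcal A=2d+4+3Y,\quad \hat\kappa=\frac{d\mathcal A}{16(d-1)},\quad \hat\eta=\frac{d+2+Y}4,\quad c_d=\frac{8d-7}{8(d-1)},\quad N=\frac3{16}\Big(4Y+\frac{\mathcal A}{d-1}\Big).
$$

Equation (21) becomes

$$
\begin{aligned}
Z_1&=\frac{3c_dy^2}{8d}+N\hat\kappa,\qquad Z_2=\frac{g_1y^2}{2d},\qquad Z_5=\frac{g_2y^2}{2d},\\
Z_3&=\frac{3(20d-3)y^2}{128d(d-1)}+\frac{3\hat\kappa}{16(d-1)}\Big[(d+2)(d+5)+\frac92(d+1)Y\Big],\\
Z_4&=\frac{3c_dgy^2}{4d}-\frac{d(d+2)}{8(d-1)}hN-\frac3{16}gY\hat\kappa,\\
Z_6&=\frac3{2d(d+2)}\Big[c_dy^2+2dY\hat\eta+\frac{3d-2}{d-1}\hat\eta^2\Big],\qquad Z_7=\frac{3c_dy^2}{4d^2},\qquad Z_8=0.
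\end{aligned} \tag{22}
$$

**The values of $Z_2$ and $Z_5$ in (22) do not depend on the closure.** To see this, take $\alpha=1$ and an instant at which $T$ and $\mathbf U$ are uniform while $n(\mathbf r)$ is arbitrary. An elastic collision preserves the product of two Maxwellians with the same $T$ and $\mathbf U$. Changing $\mathbf k\to-\mathbf k$ in the gain term therefore gives

$$
J_E[f_M]=-\sigma^{d-1}n\chi\,f_M\,\mathbf V\cdot\int d\mathbf k\;\mathbf k\,G,
$$

which has no isotropic part at any order in $\nabla n$.

For elastic spheres the first-order Chapman–Enskog correction contains only $\nabla T$ and $S_{ij}$. It vanishes in this state, and its first-order time derivative is proportional to the traceless tensor $\partial_tS_{ij}$. The second-order integral equation thus has no isotropic source, and its solution has no isotropic part. Anisotropic parts do not contribute to (6) at this order. Hence $\zeta=\zeta_0\overline G+O(\epsilon^2)$, which gives the stated $Z_2$ and $Z_5$.

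For a dilute gas ($y=0$) at any $\alpha$, one has $Z_7=Z_8=0$ and

$$
e_1=\frac{4\beta\hat\kappa}{d(\Lambda-z/2)},\qquad e_2=\frac{4\beta\hat\mu/d+ze_1}{\Lambda}. \tag{23}
$$

These determine the two terms studied in Ref. [4]. Since $e_2=O(\epsilon)$, the $\nabla^2n$ term of a dilute gas is only of order $\epsilon^2$.

## V. Comparison with other results

Several known results are contained in Table I.

- Linearizing (14) gives the cumulant of van Noije and Ernst [17].
- To linear order in $a_0$, the set $B^c$ gives the collisional transport coefficients of Refs. [1–3]. For instance, $\gamma=(nT/\omega)\,by^2B_3^c/d^2$.
- The relations $B_2^c=B_1^c/2$, $B_5^c=-2B_4^c$ and $B_6^c=B_7^c=0$ make the thermal terms of that set combine into a divergence, as the energy balance requires.
- The coefficients $B_U$ reproduce the function $\lambda$ of Ref. [3], including its dependence on the cumulant.

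The arXiv version of Ref. [3] finds a value of $\zeta_U$ slightly different from the Chapman–Enskog one. Its fourth-moment balance lacks the term $D_ta$, which produces the $z/2$ in Eq. (16). With that term kept, the two methods agree for the reason given in Sec. III.

The accuracy of the closure can be gauged for dilute, nearly elastic spheres. With $\vartheta=3\theta$, Sela and Goldhirsch [5] write the second-order part of $\zeta\vartheta$ as

$$
\frac{\epsilon\sqrt\vartheta}{\pi n\sigma^2}\Big[\rho_1S_{ij}S_{ij}+\rho_2\frac{|\nabla\vartheta|^2}{\vartheta}+\rho_3\nabla\ln(n\vartheta)\cdot\nabla\vartheta+\rho_4\nabla^2\vartheta\Big].
$$

Equation (22) has exactly this structure, with $(\rho_1,\dots,\rho_4)=(0.140,\,0.300,\,-0.075,\,0.075)$. Their Chapman–Enskog values, quoted here and not rederived, are about $(0.134,\,0.244,\,-0.083,\,0.069)$. The differences are between 5% and 25%.

We now turn to the size of the new terms. In the energy equation, the coefficients of $\nabla^2T$, $\nabla^2n$, $2S_{ij}S_{ij}$ and $(\nabla\cdot\mathbf U)^2$ are no longer $\kappa$, $\mu$, $\eta$ and $\gamma$. They become

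$$
\tilde\kappa=\kappa-\frac{\epsilon nT}{2m\omega}Z_1,\quad \tilde\mu=\mu-\frac{\epsilon T^2}{2m\omega}Z_2,\quad \tilde\eta=\eta-\frac{\epsilon nT}{4\omega}Z_6,\quad \tilde\gamma=\gamma-\frac{\epsilon nT}{2\omega}Z_7. \tag{24}
$$

To leading order in $\epsilon$, the uncorrected coefficients [3] are

$$
\begin{gathered}
\kappa=\frac{nT}{2m\omega}\Big(\mathcal A\hat\kappa+\frac{y^2}d\Big),\qquad \eta=\frac{nT}\omega\,\frac{4d\hat\eta^2+y^2}{d(d+2)},\qquad \gamma=\frac{nT}\omega\,\frac{y^2}{d^2},\\
\mu=\frac{\epsilon T^2}{m\omega}\,\frac{d\mathcal A\,[(d+2)(h\mathcal A-2)-(7d-1)gY]}{128(d-1)^2}.
\end{gathered} \tag{25}
$$

Both $\mu$ and its correction are of order $\epsilon$. At any $\phi>0$, therefore, neglecting the second-order cooling rate gives a relative error in the $\nabla^2n$ term that **does not vanish in the elastic limit**. Table III evaluates (22), (24) and (25) for spheres.

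**Table III.** Relative corrections for $d=3$ and $\epsilon\to0$, with $\chi=(1-\phi/2)/(1-\phi)^3$ and $\chi g_1$ from Eq. (C5).

| $\phi$ | 0 | 0.1 | 0.2 | 0.3 | 0.4 |
|---|---|---|---|---|---|
| $1-\tilde\mu/\mu$ | 0 | 0.08 | 0.35 | 0.85 | 1.45 |
| $(1-\tilde\kappa/\kappa)/\epsilon$ | 0.09 | 0.17 | 0.24 | 0.30 | 0.33 |
| $(1-\tilde\eta/\eta)/\epsilon$ | 0.11 | 0.26 | 0.39 | 0.45 | 0.48 |
| $(1-\tilde\gamma/\gamma)/\epsilon$ | – | 0.40 | 0.40 | 0.40 | 0.40 |

The effective coefficient $\tilde\mu$ changes sign between $\phi=0.3$ and $0.4$. At $\phi=0.3$ the relative corrections to heat conduction and shear heating are three to four times their dilute values.

## VI. Conclusions

Equations (18)–(21), together with the known fluxes, give the complete NS equations of the inelastic Enskog fluid in the fourteen-moment approximation. This solves the problem posed in Ref. [3]. The new terms are not negligible at moderate densities, and linear analyses that use $\kappa$ and $\mu$ in the energy equation should use $\tilde\kappa$ and $\tilde\mu$ instead.

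The results have the usual limitations of the method. The gradient expansion is formal, and the Enskog equation ignores velocity correlations, which grow with density. Apart from $Z_2$ and $Z_5$ in (22), the coefficients depend on the closure. They have not been compared with simulations. Burnett terms in the fluxes, which lie beyond NS order, can matter when the gradients are tied to the inelasticity, as in steady shear.

The closure also fails at extreme dissipation. For $d=3$ and $\alpha=0$, Eqs. (14) and (15) give $15\Lambda\simeq4.3$ and $15z\simeq5.2$. Thus $\Lambda-z$ vanishes at some $\alpha<\frac12$, where the cumulant ceases to relax faster than $|\nabla\ln T|^2$ decays.

## Appendix A: Collision integrals

Generating functions are a standard tool for these integrals [2,18]. Here they are combined with a Laplace representation of the step function, which removes all velocity integrations.

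At the point $\mathbf r$ choose units $m=\theta=\omega=1$, so that $\sigma=y$. The distribution (9) satisfies

$$
\int d\mathbf v\,e^{\boldsymbol\xi\cdot\mathbf V}f=n\,e^{\xi^2/2}P(\boldsymbol\xi),\qquad P=1+\tfrac12\Pi_{ij}\xi_i\xi_j+(\mathbf Q\cdot\boldsymbol\xi)\xi^2+\tfrac a8\xi^4.
$$

For $c>0$ define

$$
\langle F\rangle=\frac{\sqrt\pi}{2\pi i}\int_{c-i\infty}^{c+i\infty}dx\,e^{x^2}F(x),\qquad\text{so that}\qquad \langle x^j\rangle=\frac{\sqrt\pi}{2\,\Gamma\big(\frac{1-j}2\big)} \tag{A1}
$$

by Hankel's formula. In particular $\langle x^j\rangle=0$ for odd $j>0$.

Take $\psi=e^{\boldsymbol\xi\cdot\mathbf V-\xi^2/2}$ in Eq. (4), and write $\xi_k=\boldsymbol\xi\cdot\mathbf k$. For $c>b|\boldsymbol\xi|$,

$$
\Theta(w)\,w\,(e^{-b\xi_kw}-1)=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}dx\,e^{xw}\big[(x+b\xi_k)^{-2}-x^{-2}\big].
$$

The integral converges absolutely and $e^{xw}$ factorizes, so both velocity integrals can be done:

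$$
J[\psi]=n\,\overline{\langle K(\xi_k)\,P(\boldsymbol\xi+x\mathbf k)\,W\rangle},\qquad K=\big[(x+b\xi_k)^{-2}-x^{-2}\big]e^{x\xi_k}, \tag{A2}
$$

$$
W=G\,e^{-x\mathbf k\cdot(\mathbf U_2-\mathbf U)+(\theta_2-1)x^2/2}\Big[1+\tfrac12\Pi_{2,k}x^2-Q_{2,k}x^3+\tfrac18a_2\theta_2^2x^4\Big]. \tag{A3}
$$

The subscript 2 refers to the point $\mathbf r+\sigma\mathbf k$, and $\Pi_k=\Pi_{ij}k_ik_j$, $Q_k=\mathbf Q\cdot\mathbf k$.

**Kernels.** The derivatives of $K$ at $\xi_k=0$ are

$$
\begin{gathered}
K_1=-2bx^{-3},\qquad K_2=-4bx^{-2}+6b^2x^{-4},\qquad K_3=-6bx^{-1}+18b^2x^{-3}-24b^3x^{-5},\\
K_4=-8b+36b^2x^{-2}-96b^3x^{-4}+120b^4x^{-6}.
\end{gathered}
$$

At $\boldsymbol\xi=0$ one has $\nabla_\xi^2\psi=V^2-d$ and $\nabla_\xi^4\psi=H$. Each required integral thus has the form $\overline{\langle RW\rangle}$, with

$$
R=R^0+aR^a+\Pi_kR^\Pi+Q_kR^Q.
$$

For $J[H]/n$ the kernel is

$$
K_4P+4K_3\partial_kP+K_2(4\partial_k^2+2\nabla_\xi^2)P+4K_1\partial_k\nabla_\xi^2P,
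$$

where $\partial_k=\mathbf k\cdot\nabla_\xi$ and the derivatives of $P$ are evaluated at $x\mathbf k$. This gives $R^0=K_4$ and

$$
\begin{aligned}
R^a&=\tfrac18x^4K_4+2x^3K_3+(d+8)x^2K_2+4(d+2)xK_1,\\
R^\Pi&=\tfrac12x^2K_4+4xK_3+4K_2,\\
R^Q&=x^3K_4+12x^2K_3+4(d+8)xK_2+8(d+2)K_1.
\end{aligned} \tag{A4}
$$

The Laplace transform of $\Theta(w)w^3$ is $6x^{-4}$, so the kernel of $\zeta d/\epsilon$ is $R_\zeta=\frac32x^{-4}P(x\mathbf k)$. The kernel of $J[V^2]/n$ is

$$
K_2P+2K_1\partial_kP=-\epsilon R_\zeta+4bR_c,\qquad R_c=R_\zeta-x^{-2}P-x^{-3}\partial_kP. \tag{A5}
$$

This decomposition gives Eq. (13).

**Gradient expansion.** The difference $a_2-a$ is of second order and odd in $\mathbf k$, so it drops out. Define $F_j$ as the $j$th derivative of $e^{(\theta_2-1)x^2/2}(1+\frac a8\theta_2^2x^4)$ at $\theta_2=1$:

$$
F_0=1+\tfrac a8x^4,\quad F_1=\tfrac12x^2+\tfrac a{16}(4x^4+x^6),\quad F_2=\tfrac14x^4+\tfrac a{32}(8x^4+8x^6+x^8).
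$$

Put $t=y\,\mathbf k\cdot\nabla\theta$, $t_2=\frac12y^2(\mathbf k\cdot\nabla)^2\theta$ and $s=y\,k_ik_j\partial_iU_j$, and let $G_2$ be the second-order part of $G$. Omitting second-order terms that are odd in $\mathbf k$,

$$
\begin{aligned}
W={}&F_0+\big[(G_1-sx)F_0+tF_1+\tfrac12\Pi_kx^2-Q_kx^3\big]\\
&+(G_2+\tfrac12s^2x^2)F_0+(t_2+G_1t)F_1+\tfrac12t^2F_2\\
&-\big(y\,\mathbf k\cdot\nabla Q_k+G_1Q_k+\tfrac12s\Pi_k\big)x^3-\tfrac12tQ_kx^5.
\end{aligned}
$$

Multiplying by $R$ and averaging over $\mathbf k$ gives

$$
\begin{aligned}
\overline{\langle RW\rangle}={}&B_0\overline G-\frac ydB_U\nabla\cdot\mathbf U+B_1\overline{(t_2+G_1t)}+\tfrac12B_2\overline{t^2}+\tfrac12B_3\overline{s^2}-\frac ydB_4\nabla\cdot\mathbf Q\\
&+B_5\overline{G_1Q_k}+B_6\overline{tQ_k}-B_7\overline{Q_k^2}-\tfrac12B_8\overline{s\Pi_k}+\tfrac12B_9\overline{\Pi_k^2}.
\end{aligned} \tag{A6}
$$

With $\mathcal R=R^0+aR^a$, the coefficients are

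$$
\begin{gathered}
B_j=\langle\mathcal RF_j\rangle\ (j=0,1,2),\quad B_3=\langle\mathcal Rx^2F_0\rangle,\quad B_4=\langle\mathcal Rx^3\rangle,\quad B_U=\langle\mathcal RxF_0\rangle,\\
B_5=\langle R^QF_0\rangle-B_4,\quad B_6=\langle R^QF_1\rangle-\tfrac12\langle\mathcal Rx^5\rangle,\quad B_7=\langle R^Qx^3\rangle,\\
B_8=B_4+2\langle R^\Pi xF_0\rangle,\quad B_9=\langle R^\Pi x^2\rangle.
\end{gathered}
$$

Evaluating them term by term with (A1) gives Table I. The $I_j$ of Eq. (12) are $\langle\mathcal Rx^j\rangle$ for the kernel (A4).

The angular averages follow from $\overline{k_ik_j}=\delta_{ij}/d$ and $\overline{(S_{ij}k_ik_j)^2}=2X_6/[d(d+2)]$. Since $\theta^2/\omega\propto T^{3/2}/(n\chi)$, Eq. (11) gives

$$
\begin{gathered}
-\nabla\cdot\mathbf Q=\hat\kappa X_1+\hat\mu X_2+\tfrac32\hat\kappa X_3+\lambda_4X_4+\lambda_5X_5,\\
-\mathbf Q\cdot\nabla\ln T=\hat\kappa X_3+\hat\mu X_4,\qquad -\mathbf Q\cdot\nabla\ln n=\hat\kappa X_4+\hat\mu X_5.
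\end{gathered} \tag{A7}
$$

Finally, expand $B_0(a)$ and $B_U(a)$ about $a_0$. The result is

$$
\overline{\langle RW\rangle}=B_0+\Big(B_0'a_U-\frac ydB_U\Big)\nabla\cdot\mathbf U+\sum_i\Big(B_0'e_i+\frac{C_i}d\Big)X_i, \tag{A8}
$$

with the $C_i$ of Eq. (18). For $R=R_\zeta$, this gives $z$, $\zeta_U$ and Eq. (21).

## Appendix B: Fourth moment

**Balance equation.** Multiply the Enskog equation by $H$, which depends on $\mathbf r$ and $t$ through $\mathbf U$ and $\theta$. For the distribution (9),

$$
\begin{gathered}
\int fH=d(d+2)n\theta^2a,\quad \int f\mathbf VH=8(d+2)n\theta\mathbf Q,\quad \int f\,\partial_{\mathbf V}H=8(d+2)n\mathbf Q,\\
\int f\,\partial_\theta H=0,\quad \int f\mathbf V\partial_\theta H=-4(d+2)^2n\mathbf Q,\quad \int fV_j\partial_{V_i}H=4n\theta[(d+2)\theta a\delta_{ij}+2\Pi_{ij}].
\end{gathered}
$$

Therefore

$$
\begin{aligned}
J[H]={}&d(d+2)nD_t(\theta^2a)+8(d+2)\big[\nabla\cdot(n\theta\mathbf Q)+n\mathbf Q\cdot D_t\mathbf U\big]\\
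&+4(d+2)^2n\mathbf Q\cdot\nabla\theta+4(d+2)n\theta^2a\nabla\cdot\mathbf U+8n\theta\,\Pi_{ij}S_{ij}.
\end{aligned}
$$

Likewise,

$$
J[V^2]=dnD_t\theta+2(d+2)\nabla\cdot(n\mathbf Q)+2n\theta\nabla\cdot\mathbf U+2n\Pi_{ij}S_{ij}.
$$

Eliminating $D_t\theta$ yields Eq. (10).

**Gradient expansion.** Use the units of Appendix A, and write $D_t=D_t^{(0)}+D_t^{(1)}+\cdots$. The right side of (10) is (A8) with $B=B^M$. Its zeroth order gives $B_0^M(a_0)=0$.

The operator $D_t^{(0)}$ acts only on the temperature, through $D_t^{(0)}\ln T=-z\omega$. Hence

$$
D_t^{(0)}\frac{\nabla\cdot\mathbf U}{\omega}=\frac z2\nabla\cdot\mathbf U,
$$

and the first order of (10) gives $a_U$ in (16). Using $\nabla\ln\omega=\frac12\nabla\ln T+h\nabla\ln n$, we also find

$$
\begin{gathered}
D_t^{(0)}X_1=-z\big[\tfrac12X_1+hX_2+\tfrac14X_3+hX_4+(h^2+\dot h)X_5\big],\qquad D_t^{(0)}X_2=D_t^{(0)}X_5=0,\\
D_t^{(0)}X_3=-z(X_3+2hX_4),\quad D_t^{(0)}X_4=-z(\tfrac12X_4+hX_5),\quad D_t^{(0)}X_i=zX_i\ \ (i\ge6).
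\end{gathered} \tag{B1}
$$

At the next order, Eq. (5) gives

$$
D_t^{(1)}\mathbf U=-\theta(p^*\nabla\ln T+p_n\nabla\ln n),\qquad D_t^{(1)}\ln T=-\Big(\frac{2p^*}d+\zeta_U\Big)\nabla\cdot\mathbf U,
$$

$$
D_t^{(1)}\nabla\cdot\mathbf U=\nabla\cdot D_t^{(1)}\mathbf U-X_6-\frac{X_7}d+X_8.
$$

Because $a_U\propto y$, the ratio $a_U/\omega$ is proportional to $T^{-1/2}$ and independent of $n$. It follows that

$$
D_t^{(1)}\Big(\frac{a_U\nabla\cdot\mathbf U}{\omega}\Big)=-a_U\sum_iE_iX_i.
$$

By (A7), the remaining terms on the left of (10) equal $-4(d+2)\sum_iL_iX_i$. The second order of (10) is therefore

$$
\big(\Lambda+D_t^{(0)}\big)\sum_ie_iX_i=\sum_i\Sigma_iX_i.
$$

By (B1) this system is triangular, and its solution is Eq. (20).

**Solvability.** Let $0\le\delta\le\frac12$ and $|a|\le\frac16$. Bounding each term of the derivative of (14) gives

$$
-\frac{(B_0^M)'}{1+\alpha}\ge1.97(d-1)+\delta(2.75-0.65d)\ge1.97.
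$$

The constant term of (14) satisfies $|\delta(1-2\alpha^2)|\le\frac14<1.97/6$. Hence (14) has exactly one root in $[-\frac16,\frac16]$.

At that root $z\le1.04(1+\alpha)\delta/d$, so

$$
\frac{d(d+2)}{1+\alpha}(\Lambda-z)\ge1.97(d-1)+\delta(0.67-1.69d),
$$

$$
\frac{d(d+2)}{1+\alpha}(\nu_\kappa-2z)\ge1.98d-2+\delta(1.84-1.33d).
$$

Both bounds are linear in $\delta$ and positive at $\delta=0$ and $\delta=\frac12$ for $d\ge2$. Finally, $\nu_\eta\ge0.99(1+\alpha)/d>z/2$.

## Appendix C: The functions $g_1$ and $g_2$

If $\chi$ is simply evaluated at the midpoint density, as in the standard Enskog theory, a Taylor expansion gives $g_1=(3+h)/4$ and $g_2=g^2+\dot h/4$. The revised theory differs at this order, as is known for elastic fluids [19]. Its values follow from two equilibrium identities.

Consider a tracer that excludes the centers of the other spheres from a ball of radius $r_0$. Let $c^{(1)}(\mathbf r;r_0)$ be the logarithm of the probability that this ball is empty. A cavity of radius $\sigma$ acts on the fluid like one of its own particles. The scaled-particle argument [20] therefore gives

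$$
-\partial_{r_0}c^{(1)}\big|_{r_0=\sigma}=\Omega_d\sigma^{d-1}n\chi\,\overline G.
$$

The linear response of $c^{(1)}$ to a density change is its convolution with the tracer–fluid direct correlation function $c(r;r_0)$. Put $M(r_0)=\int d\mathbf r\,r^2c(r;r_0)$. Comparing the $\nabla^2n$ terms gives

$$
\chi g_1=-\frac{\partial_{r_0}M|_{r_0=\sigma}}{\Omega_d\sigma^{d+1}}. \tag{C1}
$$

Next, at a fixed density profile, the excess free energy $F_{\rm ex}$ (in units of $T$) obeys

$$
\partial_\sigma F_{\rm ex}=\tfrac12\Omega_d\sigma^{d-1}\int d\mathbf r\,n^2\chi\,\overline G.
$$

The square-gradient term of $F_{\rm ex}$ is $\int M_0|\nabla n|^2/(4d)$, where $M_0=M(\sigma)$ [21]. Inserting (8) and integrating by parts gives

$$
\chi g_2=(2+\phi\partial_\phi)(\chi g_1)+\frac{(\partial_\sigma M_0)_n}{\Omega_d\sigma^{d+1}}. \tag{C2}
$$

Equations (C1) and (C2) are exact in any dimension.

For spheres we use the Percus–Yevick direct correlation function. It is the second derivative of Rosenfeld's functional [22], whose free energy density is

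$$
-n_0\ln(1-n_3)+\frac{n_1n_2-\mathbf n_1\cdot\mathbf n_2}{1-n_3}+\frac{n_2^3-3n_2\mathbf n_2^2}{24\pi(1-n_3)^2}.
$$

Measure lengths in units of $\sigma/2$. For a sphere of radius $\tau$, the Fourier weights to second order in the wave vector $\mathbf u$ are

$$
\begin{gathered}
w_0=1-\frac{u^2\tau^2}6,\quad w_1=\tau w_0,\quad w_2=4\pi\tau^2w_0,\\
w_3=\frac{4\pi\tau^3}3\Big(1-\frac{u^2\tau^2}{10}\Big),\quad \mathbf w_2=4\pi\tau\mathbf w_1=-i\mathbf u\,w_3.
\end{gathered}
$$

The $u^2$ term of the Fourier transform of $c$ is $-u^2M/6$. With $r_0=(1+\tau)\sigma/2$, collecting this term gives

$$
\begin{aligned}
M=-\frac{\pi\sigma^5}{40}\Big[&\frac{(1+\tau)^5}{1-\phi}+\frac{\phi(3\tau+18\tau^2+26\tau^3+20\tau^4+7\tau^5)}{(1-\phi)^2}\\
&+\frac{\phi^2(9\tau^2+21\tau^3+15\tau^4+15\tau^5)}{(1-\phi)^3}+\frac{9\phi^3(\tau^3+\tau^5)}{(1-\phi)^4}\Big].
\end{aligned} \tag{C3}
$$

At $\tau=1$ this reduces to the one-component value

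$$
M_0=-\frac{\pi\sigma^5(16-11\phi+4\phi^2)}{20(1-\phi)^4}. \tag{C4}
$$

Equations (C1) and (C2) then give

$$
\chi g_1=\frac{10-\phi-\phi^2+\phi^3}{10(1-\phi)^4},\qquad \chi g_2=\frac{20+28\phi-10\phi^2+9\phi^3-2\phi^4}{20(1-\phi)^5}. \tag{C5}
$$

As a check, to first order in the density $\chi(\cdot,\cdot|n)-1$ is the integral of $n$ over the overlap of the two exclusion spheres. Let $m_j$ be the integral of $r^j$ over that overlap for $\sigma=1$, with $r$ measured from one center. A Taylor expansion gives

$$
g_1\simeq1+n\sigma^dm_2,\qquad g_2\simeq1+n\sigma^d(m_0+m_2).
$$

For spheres $m_0=5\pi/12$ and $m_2=7\pi/30$. Thus $g_1\simeq1+1.4\phi$ and $g_2\simeq1+3.9\phi$, in agreement with (C5). For disks $m_0=2\pi/3-\sqrt3/2$ and $m_2=2\pi/3-7\sqrt3/8$.

## References

1. V. Garzó and J. W. Dufty, Phys. Rev. E **59**, 5895 (1999).
2. J. F. Lutsko, Phys. Rev. E **72**, 021306 (2005).
3. V. Garzó, Phys. Fluids **25**, 043301 (2013); arXiv:1212.5157.
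4. J. J. Brey, J. W. Dufty, C. S. Kim, and A. Santos, Phys. Rev. E **58**, 4638 (1998).
5. N. Sela and I. Goldhirsch, J. Fluid Mech. **361**, 41 (1998).
6. N. V. Brilliantov and T. Pöschel, Phys. Rev. E **67**, 061304 (2003).
7. J. W. Dufty, A. Baskaran, and J. J. Brey, arXiv:cond-mat/0612408.
8. A. Baskaran, J. W. Dufty, and J. J. Brey, arXiv:0708.0678.
9. J. T. Jenkins and M. W. Richman, J. Fluid Mech. **192**, 313 (1988).
10. S. Saha and M. Alam, J. Fluid Mech. **795**, 549 (2016).
11. S. Iizuka, S. Takada, and H. Hayakawa, arXiv:2611.23635.
12. V. Garzó, Phys. Rev. E **72**, 021106 (2005).
13. G. M. Kremer, arXiv:2408.00414.
14. D. González Méndez and V. Garzó, arXiv:2609.16868.
15. H. van Beijeren and M. H. Ernst, Physica **68**, 437 (1973).
16. H. Grad, Commun. Pure Appl. Math. **2**, 331 (1949). For fourteen-moment balance laws of dense granular gases, see also E. Barbera and A. Pollino, Atti Accad. Peloritana Pericolanti **103**, A4 (2025).
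17. T. P. C. van Noije and M. H. Ernst, Granular Matter **1**, 57 (1998). The full cubic equation for $d=3$ is due to N. V. Brilliantov and T. Pöschel, Phys. Rev. E **61**, 2809 (2000).
18. S. H. Noskowicz, O. Bar-Lev, D. Serero, and I. Goldhirsch, Europhys. Lett. **79**, 60001 (2007).
19. M. López de Haro and V. Garzó, Physica A **197**, 98 (1993).
20. H. Reiss, H. L. Frisch, and J. L. Lebowitz, J. Chem. Phys. **31**, 369 (1959).
21. R. Evans, Adv. Phys. **28**, 143 (1979).
22. Y. Rosenfeld, Phys. Rev. Lett. **63**, 980 (1989).
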